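\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=false]{hyperref}

\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\s}[1]{{}^{*}#1}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\RM}{RM}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Piecewise mapping classes and the curve graph]{Piecewise mapping classes and the model theory of the curve graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Sigma$ be an orientable surface of genus $g$ with $b$ punctures.
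Disarlo, Koberda and de la Nuez Gonz\'alez showed that the curve graph of
$\Sigma$ is $\omega$--stable of Morley rank $\omega^{3g-3+b}$, and that it
eliminates quantifiers relative to $\forall\exists$--formulae. We give a short
proof of these results, based on automorphisms of an ultrapower of the graph
which are piecewise equal to nonstandard mapping classes. The proof also shows
that every formula is equivalent to a Boolean combination of existential
formulae.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the first order theory of the curve graph of a surface.
Its purpose is to derive the basic structure of that theory from one elementary
cut-and-paste construction.

\subsection{Motivation: curve graphs and stability}
The curve graph $\C(\Sigma)$, introduced by Harvey~\cite{Har}, records which
simple closed curves on $\Sigma$ can be made disjoint. Bering, Conant and
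Gaster~\cite{BCG} showed that its edge relation is stable. Disarlo, Koberda and
de la Nuez Gonz\'alez~\cite{DKN} then analyzed its full theory, adapting the
work of Tent on the free pseudospace~\cite{Tent} and of Baudisch,
Martin-Pizarro and Ziegler on right-angled buildings~\cite{BPZ}. Mohammadi
Khangheshlaghi and Tent~\cite{MT} have since treated the Farey graph by a
different method, which rests on an explicit axiomatization.

For general surfaces, the only earlier proof we know is that of~\cite{DKN}. It
builds isomorphisms by back-and-forth, and so must control the relative position
of all the points constructed along the way. This takes a rewriting calculus for
words in subsurfaces, a uniqueness theorem for reduced words based on the
Behrstock inequality~\cite{Beh}, and an extension theory for weakly convex sets.
The computation of the rank further uses incompressible hulls, canonical bases
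and forking. None of these is needed below.

\subsection{The main results of the paper}
Throughout, $\Sigma$ is a connected orientable surface of genus $g$ with $b$
punctures, and $\xi=3g-3+b\geq 1$. We regard $\C(\Sigma)$ as a structure in the
language of graphs.

\begin{theorem}\label{thm:stable}
The theory $\Th(\C(\Sigma))$ is $\omega$--stable, and the formula $x=x$ has
Morley rank $\omega^{\xi}$.
\end{theorem}

\begin{theorem}\label{thm:qe}
Modulo $\Th(\C(\Sigma))$, every formula is equivalent to a Boolean combination
of existential formulae. In particular, every formula is equivalent to a
$\forall\exists$--formula.
\end{theorem}

Theorem~\ref{thm:stable} is \cite[Theorem 1.5]{DKN}. Theorem~\ref{thm:qe}
sharpens \cite[Theorem 1.4]{DKN}, which gives Boolean combinations of
$\forall\exists$--formulae and omits a few small surfaces. We do not revisit the
further results of~\cite{DKN}, such as those on imaginaries and interpretation
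rigidity.

\subsection{Some ideas in the proofs}
Pass to an ultrapower of $\C(\Sigma)$, let $Y$ be a nonstandard subsurface, and
delete the curves which miss $Y$. What remains falls into pieces, which we call
wings. A mapping class $f$ supported on $Y$ permutes the wings and fixes every
deleted curve. We may therefore apply $f$ to one wing, $f^{-1}$ to its image, and
the identity to everything else. The result is an automorphism.

Now join a point to a suitably closed set of parameters by a path whose steps
are supported on subsurfaces, and minimize an ordinal weight. Then each step
enters a wing which contains no parameters. Exchanging wings one step at a time,
we see that the type of the point depends only on the start of the path and on
the list of subsurfaces. This gives $\omega$--stability and the upper bound on
the rank. The same automorphisms give quantifier elimination, through the
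Tarski--Vaught test, and they produce the disjoint definable sets needed for the
lower bound.

Several ideas come from~\cite{DKN}, and in part from~\cite{Tent,BPZ}: to work
with cosets of subsurface subgroups, to return to the graph through finite rigid
sets, and to describe a type by a basepoint and a word of least ordinal weight.
No result of those papers is assumed. The exchange of wings is modeled on
partial conjugations of right-angled Artin groups, and on Caprace's extension of
a permutation of a panel to an automorphism of a right-angled
building~\cite[Proposition 4.2]{Cap}; we borrow the word ``wing'' from him. For
the Farey graph, automorphisms which move the branches at a cut vertex appear
in~\cite{MT}. Ultrapowers of mapping class groups are studied geometrically
in~\cite{BDS}.

Besides textbook material, we use basic facts about curve graphs and subsurface
projections, and the finite rigid sets of Aramayona and Leininger~\cite{AL}. The
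latter serve only to translate formulae back into the language of graphs.

\subsection{Guide to the paper}
Section~\ref{sec:background} lists the facts we use, and
Section~\ref{sec:framework} introduces an auxiliary structure and its
ultrapower. Section~\ref{sec:wings} constructs the automorphisms.
Section~\ref{sec:types} proves $\omega$--stability, Section~\ref{sec:qe} proves
Theorem~\ref{thm:qe}, and Section~\ref{sec:rank} computes the Morley rank.

\section{Background}\label{sec:background}

\subsection{Mapping class groups and curve graphs}
Our reference is~\cite{FM}. A \textbf{curve} is an isotopy class of essential,
nonperipheral simple closed curves. We write $\C$ for the set of curves and $i$
for geometric intersection number. If $\xi\geq2$, distinct curves are adjacent
in $\C(\Sigma)$ when they are disjoint. If $\xi=1$, they are adjacent when they
intersect minimally, and $\C(\Sigma)$ is the Farey graph. In both cases the
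relation $i(\alpha,\beta)=0$ is quantifier-free definable. The twice-punctured
torus and the five-times punctured sphere have isomorphic curve
graphs~\cite{Luo}, so we may assume that $\Sigma$ is not the former.

Let $G$ be the group of permutations of $\C$ induced by the extended mapping
class group $\Mod^{\pm}(\Sigma)$. It has finitely many orbits of vertices and of
oriented edges. For $S\subseteq\C$, let $\Fix(S)\leq G$ be the pointwise
stabilizer of $S$, and let
\[
S^\perp=\{\gamma\in\C \mid i(\gamma,\alpha)=0\text{ for all }\alpha\in S\}.
\]

\begin{definition}[Domains]
A \textbf{domain} $D$ is the set of curves isotopic into a connected essential
subsurface $\Sigma_D$ other than a pair of pants, boundary curves included. We
allow $\Sigma_D$ to be $\Sigma$, or an annulus about a curve. The
\textbf{complexity} $\xi(D)$ is $0$ for an annulus, and is otherwise $3g'-3+b'$,
where $g'$ is the genus of $\Sigma_D$ and $b'$ counts its punctures and boundary
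components. A curve \textbf{cuts} $D$ if it is not in $D^\perp$. Domains $D$ and
$E$ are \textbf{orthogonal} if $E\subseteq D^\perp$, a symmetric condition. We
put $G_D=\Fix(D^\perp)$.
\end{definition}

A curve outside $D$ either crosses $\partial\Sigma_D$ or crosses a curve in the
complement of $\Sigma_D$, so $D^{\perp\perp}=D$. We will use the following
elementary facts.
\begin{enumerate}
\item[(D1)] The group $G_D$ preserves $D$, and $gG_Dg^{-1}=G_{gD}$ for $g\in G$.
Also $G_\C=G$.
\item[(D2)] If $E\subsetneq D$, then $G_E\leq G_D$ and $\xi(E)<\xi(D)$.
\item[(D3)] If $D$ and $E$ are orthogonal, then $G_D$ fixes $E$ pointwise, and
so normalizes $G_E$.
\item[(D4)] If $D\not\subseteq E$, then some curve in $E^\perp$ cuts $D$.
\end{enumerate}

The next lemma is also standard.

\begin{lemma}[Stabilizers]\label{lem:stab}
Let $S\subseteq\C$. Then $S^\perp$ is a finite union of pairwise orthogonal
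domains, and the Dehn twists about its curves generate a finite index subgroup
of $\Fix(S)$. Moreover, some finite $S_0\subseteq S$ satisfies
$S_0^\perp=S^\perp$ and $\Fix(S_0)=\Fix(S)$.
\end{lemma}

\begin{proof}
The subsurface $R$ filled by $S$ is filled by a finite subset $S_0$, and then
$S_0^\perp=S^\perp$. The required domains come from the annuli about
$\partial R$ and from the components of $\Sigma\setminus R$ of positive
complexity. By the Alexander method~\cite[Section 2.3]{FM}, a finite index
subgroup of $\Fix(S_0)$ is represented by orientation-preserving homeomorphisms
which fix $R$ pointwise and fix every puncture. These are products of twists
about curves in $S^\perp$ \cite[Chapter 4]{FM}. All such twists lie in
$\Fix(S)$. Hence $\Fix(S)$ has finite index in $\Fix(S_0)$, and the two groups
agree once finitely many curves of $S$ are added to $S_0$.
\end{proof}

\subsection{Subsurface projections}
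For curves $\alpha,\beta$ cutting $D$, let $d_D(\alpha,\beta)$ be the diameter
of the union of their projections to the curve graph of $\Sigma_D$. We need only
the following properties; see \cite[Theorem 1.1]{MM1} and
\cite[Section 2]{MM2}.
\begin{enumerate}
\item[(P1)] The function $d_D$ is finite, symmetric, and satisfies the triangle
inequality. For $g\in G$ we have $d_{gD}(g\alpha,g\beta)=d_D(\alpha,\beta)$.
\item[(P2)] For fixed $\alpha$ and $\beta$, the number $d_D(\alpha,\beta)$ is
bounded independently of $D$. A single bound $K$ serves for all pairs with
$i(\alpha,\beta)=0$.
\item[(P3)] If $\xi(D)\geq1$, then the curve graph $\C(D)$ of $\Sigma_D$, with
vertex set $D\setminus D^\perp$, is connected and has infinite diameter, and
$d_D$ restricts to its metric. The group $G_D$ acts on $\C(D)$ with finitely
many orbits of oriented edges.
\item[(P4)] If $D=\{\alpha\}$ and $\beta$ cuts $D$, then
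$d_D(\beta,T_\alpha^n\beta)\to\infty$ as $|n|\to\infty$, where $T_\alpha$ is the
Dehn twist about $\alpha$.
\end{enumerate}
For the first part of (P2), extend $\alpha$ and $\beta$ to complete clean
markings and join these by elementary moves; each move changes every projection
by a uniformly bounded amount. Note that by (P1), (P3) and (P4), the
$G_D$--orbit of any curve cutting $D$ is unbounded for $d_D$.

\subsection{Finite rigid sets}
A set $F\subseteq\C$ is \textbf{rigid} if every injective, adjacency-preserving
map $F\to\C$ is the restriction of an element of $G$.

\begin{theorem}[Aramayona--Leininger~\cite{AL}]\label{thm:rigid}
Every finite set of curves is contained in a finite rigid set.
\end{theorem}

This is where the twice-punctured torus must be avoided. In the Farey graph one
can take the vertex sets of triangulated polygons, since each edge lies in
exactly two triangles and $G$ is transitive on ordered triangles.

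\subsection{Model theory}
Our reference is~\cite{TZ}. A countable complete theory is
\textbf{$\omega$--stable} if it has countably many $1$--types over each
countable set. In an $\aleph_1$--saturated structure, every cover of a definable
set by countably many definable sets has a finite subcover. \textbf{Morley rank}
can be computed in such a structure: nonempty definable sets have rank at least
$0$, and $\RM(X)>\lambda$ if and only if $X$ has infinitely many disjoint
definable subsets of rank at least $\lambda$, with the usual rule at limit
ordinals. Definable maps do not increase rank, and the rank of a finite union is
the largest rank of its terms. We write $\RM(c/x)$ for the least rank of an
$x$--definable set containing $c$.

The \textbf{existential type} of a tuple is the set of parameter-free
existential formulae it satisfies. If existential types determine types in an
$\aleph_1$--saturated structure, then by compactness every formula is equivalent
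to a Boolean combination of existential formulae.

\section{Framework}\label{sec:framework}

\subsection{The structure $\M$}
We use a two-sorted variant of the augmented Cayley graph of~\cite{DKN}.

\begin{definition}[Frames]
The structure $\M$ has a sort $\C$, which carries the adjacency relation, and a
sort $G$, whose elements are called \textbf{frames}. For each $\alpha\in\C$
there is a function symbol for the map $x\mapsto x\alpha$ from frames to curves.
The group law is not in the language.
\end{definition}

The group $G$ acts on $\M$ on the left by automorphisms. For fixed $g$ and $D$,
the relations
\[
y=xg,\qquad y\in xG_D,\qquad \gamma\text{ cuts }xD
\]
are quantifier-free definable. Indeed, they say respectively that
$y\alpha=x(g\alpha)$ for all $\alpha\in\C$, that $y\alpha=x\alpha$ for all
$\alpha\in D^\perp$, and that $i(\gamma,x\alpha)\neq0$ for some $\alpha\in D$.
By Lemma~\ref{lem:stab}, finitely many $\alpha$ suffice in each case.

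\begin{lemma}[Interpretation]\label{lem:interp}
The structure $\M$ is interpretable in $\C(\Sigma)$ without parameters, by an
interpretation which is the identity on curves and sends existential formulae to
existential formulae.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:stab} and Theorem~\ref{thm:rigid}, there is a finite rigid set
$F_0$ with $\Fix(F_0)=1$. Encode a frame $x$ by the tuple $x|_{F_0}$. By
rigidity, the codes form a quantifier-free definable set. Given $\alpha$, choose
a finite rigid set $F\supseteq F_0\cup\{\alpha\}$. Then $x\alpha=\gamma$ if and
only if some injective, adjacency-preserving map $F\to\C$ extends $x|_{F_0}$ and
sends $\alpha$ to $\gamma$. This condition is existential. To translate an
existential formula, replace each term $x\alpha$ by a new existentially
quantified variable subject to this condition.
\end{proof}

In particular, the sort of curves has the same Morley rank in both languages.

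\subsection{The ultrapower}
Fix a nonprincipal ultrafilter on $\mathbb N$, write $\s X$ for the ultrapower
of $X$, and let $\N=\s\M$. \L o\'s's theorem, which we call \textbf{transfer},
and $\aleph_1$--saturation both apply to statements involving the group law, the
action, domains and the functions $d_D$. The words \emph{definable}, \emph{type}
and \emph{automorphism}, however, always refer to the language of $\M$.

From now on, curves and frames are those of $\N$. The letters $\alpha,\beta$ are
reserved for \textbf{standard} curves, that is, elements of $\C$; likewise $g$
is an element of $G$, and $D,E$ are standard domains. By transfer, every curve
and every adjacent pair of curves lies in $x\C=\{x\alpha\mid\alpha\in\C\}$ for
some frame $x$. A frame $z$ carries $D$ to a nonstandard domain $zD$, and
$xD=zD$ for all $x\in z\,\s G_D$.

\section{Wings and displacement}\label{sec:wings}

In this section we fix a frame $z$ and a domain $D$, and put $Y=zD$.

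\begin{definition}[Wings]
Form a bipartite graph on the frames and the curves cutting $Y$, by joining each
frame $x$ to the curves of $x\C$ which cut $Y$. Its connected components are the
\textbf{$Y$--wings}. We write $u\sim_Y v$ if $u$ and $v$ lie in the same
$Y$--wing, that is, if they are joined by a path of ordinary finite length.
\end{definition}

\begin{example}
Suppose that $\xi=1$ and $Y=\{\gamma\}$. Then the $Y$--wings correspond to the
components of the graph obtained from $\s\C$ by deleting the vertex $\gamma$.
\end{example}

\begin{lemma}\label{lem:wings}
The following hold.
\begin{enumerate}
\item\label{w:disjoint} If $\gamma,\delta$ cut $Y$ and $i(\gamma,\delta)=0$,
then $\gamma\sim_Y\delta$.
\item\label{w:step} If $D\not\subseteq E$ and $x\in z\,\s G_E$, then
$x\sim_Y z$.
\item\label{w:finite} If $\gamma,\delta$ are curves with $\gamma\sim_Y\delta$,
then $d_Y(\gamma,\delta)$ is finite.
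\item\label{w:exist} The relation $u\sim_{zD}v$ is a countable disjunction of
existential formulae in $u,v,z$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the curves are equal or adjacent, so both lie in some $x\C$. For (2),
use (D4) to find $\beta\in E^\perp$ cutting $D$. Then $x\beta=z\beta$ cuts $Y$.
For (3), note that $d_Y(x\alpha,x\beta)=d_{x^{-1}Y}(\alpha,\beta)$ is finite by
(P2) and transfer, and apply the triangle inequality along a path. For (4), take
one formula for each length of a path and each labeling of its edges by standard
curves.
\end{proof}

The next lemma is the main tool of the paper.

\begin{lemma}[Exchange Lemma]\label{lem:exchange}
Let $x,y\in z\,\s G_D$, and let $P$ and $Q$ be their $Y$--wings. There is an
automorphism $\sigma$ of $\N$ with $\sigma(x)=y$ and $\sigma(P)=Q$ which is the
identity outside $P\cup Q$.
\end{lemma}

\begin{proof}
The element $f=yx^{-1}$ lies in $z\,\s G_D\,z^{-1}$, so it fixes every curve
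which does not cut $Y$. It acts on $\N$ as an automorphism, permutes the
$Y$--wings, and sends $P$ to $Q$. Let $\sigma$ be $f$ on $P$, let it be $f^{-1}$
on $Q$ if $Q\neq P$, and let it be the identity elsewhere. This is a bijection
of each sort.

Let $u$ be any frame. Each curve of $u\C$ either lies in the wing of $u$ or is
fixed by both $f$ and $\sigma$. So on $\{u\}\cup u\C$, the map $\sigma$ agrees
with a single one of $f$, $f^{-1}$ and the identity. Thus
$\sigma(u\alpha)=\sigma(u)\alpha$ for all $\alpha$. Since every edge lies in some
$u\C$, the map $\sigma$ sends edges to edges. The same reasoning applies to
$\sigma^{-1}$.
\end{proof}

We need two geometric facts about the coset $z\,\s G_D$: it meets many wings, and
within one wing its elements differ by steps of lower complexity.

\begin{lemma}[Displacement]\label{lem:disp}
Let $\beta$ cut $D$.
\begin{enumerate}
\item\label{d:far} Given curves $\gamma_1,\dots,\gamma_l$ cutting $Y$ and
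$n\in\mathbb N$, there is $g\in G_D$ such that $d_Y(zg\beta,\gamma_j)>n$ for all
$j$.
\item\label{d:many} If $X$ is a definable set of frames containing $zG_D$, then
$X\cap z\,\s G_D$ meets infinitely many $Y$--wings. In particular, so does
$z\,\s G_D$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (1) failed, the orbit $G_D\beta$ would be a finite union of sets of
$d_D$--diameter at most $2n$, and hence bounded.

If (2) fails, choose curves $\gamma_1,\dots,\gamma_l$, one from each wing meeting
$X\cap z\,\s G_D$. By (1) and saturation, there is $y\in X\cap z\,\s G_D$ for
which every $d_Y(y\beta,\gamma_j)$ is infinite. Since $y\beta\sim_Y y$, this
contradicts Lemma~\ref{lem:wings}(\ref{w:finite}).
\end{proof}

\begin{lemma}[Descent]\label{lem:descent}
If $x\in z\,\s G_D$ and $x\sim_Y z$, then
\[
x\in zg\,\s G_{E_1}\cdots\s G_{E_m}
\]
for some $g\in G$, $m\geq0$, and domains $E_j$ with $\xi(E_j)<\xi(D)$.
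\end{lemma}

\begin{proof}
Let $H\leq\s G$ be generated, as an abstract group, by $G$ and the groups
$\s G_E$ with $\xi(E)<\xi(D)$. By (D1), it suffices to show that $h=z^{-1}x$
lies in $H$. For any $\beta$ cutting $D$ we have $z\beta\sim_Y x\beta$, so
$d_D(\beta,h\beta)$ is finite.

Suppose that $D=\{\alpha\}$. By Lemma~\ref{lem:stab}, $\langle T_\alpha\rangle$
has finite index in $G_D$, so $h=gT_\alpha^n$ with $g\in G_D$ and
$n\in\s{\mathbb Z}$. Then $d_D(\beta,T_\alpha^n\beta)$ is finite. By (P4), $n$ is
standard, and $h\in G$.

Suppose now that $\xi(D)\geq1$. We first claim that if $f\in\s G_D$ sends a
standard vertex $\alpha$ of $\C(D)$ to a standard vertex, then $f\in H$. By
transfer, some $g\in G_D$ satisfies $g\alpha=f\alpha$, so we may assume that
$f\in\s{\Fix(S)}$, where $S=D^\perp\cup\{\alpha\}$. By Lemma~\ref{lem:stab}, the
set $S^\perp=D\cap\{\alpha\}^\perp$ is a union of pairwise orthogonal domains
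$E_1,\dots,E_m\subsetneq D$. Twists in distinct $E_j$ commute, so the same lemma
shows that finitely many translates of $G_{E_1}\cdots G_{E_m}$ cover $\Fix(S)$.
The claim follows from (D2) and transfer.

Take $\beta$ to be a vertex of $\C(D)$, and choose a finite path
$\beta=\gamma_0,\dots,\gamma_n=h\beta$ in $\s{\C(D)}$. By (P3) and transfer,
for $1\leq j\leq n$ there is $h_j\in\s G_D$ such that $h_j^{-1}\gamma_{j-1}$ and
$h_j^{-1}\gamma_j$ are standard. Put $h_0=1$ and $h_{n+1}=h$. For
$0\leq j\leq n$, the element $h_j^{-1}h_{j+1}$ sends the standard vertex
$h_{j+1}^{-1}\gamma_j$ to the standard vertex $h_j^{-1}\gamma_j$, so it lies in
$H$. The product of these elements is $h$.
\end{proof}

\section{Types and $\omega$--stability}\label{sec:types}

\subsection{Closed sets and minimal paths}

\begin{definition}[Closed sets]
A countable set $B$ of curves and frames is \textbf{closed} if every existential
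formula in one free variable with parameters in $B$ which has a solution in $\N$
has a solution in $B$.
\end{definition}

By the L\"owenheim--Skolem theorem, every countable set lies in a closed set.
Fix a closed set $B$, and let $A$ be its set of frames. Then $A\neq\emptyset$,
$AG=A$, and $B=A\cup A\C$. In particular, $B$ is a substructure, and an
automorphism fixing $A$ pointwise fixes $B$ pointwise.

\begin{definition}[Weight and height]
A \textbf{word} is a finite sequence $w=(D_1,\dots,D_k)$ of domains. We put
$\s G_w=\s G_{D_1}\cdots\s G_{D_k}$. The \textbf{weight} of $w$ is
\[
|w|=\omega^{\xi(D_1)}\oplus\cdots\oplus\omega^{\xi(D_k)},
\]
where $\oplus$ is the natural sum of ordinals. The \textbf{height} $\rho(x)$ of a
frame $x$ over $B$ is the least weight of a word $w$ with $x\in A\,\s G_w$. A
\textbf{minimal path} of type $w$ is a sequence of frames $x_0,\dots,x_k$ such
that $x_0\in A$, $x_j\in x_{j-1}\,\s G_{D_j}$ for all $j\geq1$, and
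$\rho(x_k)=|w|$.
\end{definition}

Every frame has a height, since $G_\C=G$, and $A$ is the set of frames of height
zero. By (D1) and the equality $AG=A$, we have $\rho(xg)=\rho(x)$ for $g\in G$.
The natural sum is commutative and strictly increasing in each argument, so
initial segments of minimal paths are minimal. A finite natural sum of ordinals
below $\omega^m$ is below $\omega^m$, so Lemma~\ref{lem:descent} gives
\begin{equation}\label{eq:descent}
x\in z\,\s G_D\ \text{ and }\ x\sim_{zD}z
\quad\Longrightarrow\quad
\rho(x)<\rho(z)\oplus\omega^{\xi(D)}.
\end{equation}

\begin{lemma}[Separation Lemma]\label{lem:sep}
Let $x_0,\dots,x_k$ be a minimal path of type $(D_1,\dots,D_k)$, with $k\geq1$.
Then the $x_kD_k$--wing of $x_k$ is disjoint from $A$.
\end{lemma}

\begin{proof}
We use induction on $k$. Write $x=x_k$, $z=x_{k-1}$, $D=D_k$ and $Y=xD=zD$, and
let $P$ be the $Y$--wing of $x$. Since $\rho(x)=\rho(z)\oplus\omega^{\xi(D)}$, it
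follows from \eqref{eq:descent} that $z\notin P$.

Let $k=1$, and suppose that $a\in A\cap P$. Then $x$ satisfies the conditions
$x\in z\,\s G_D$ and $x\sim_{zD}a$, whose parameters $z,a$ lie in $A$. By
Lemma~\ref{lem:wings}(\ref{w:exist}) and closedness, some $a'\in A$ satisfies
them too. Thus $x\in a'\,\s G_D$ and $x\sim_{a'D}a'$, and \eqref{eq:descent}
gives $\rho(x)<\omega^{\xi(D)}$. This contradicts minimality.

Let $k\geq2$, and write $E=D_{k-1}$. Neither of $D$ and $E$ contains the other,
for otherwise (D2) would let us merge the last two steps and lower the weight.

\emph{Case 1: $D$ and $E$ are orthogonal.} By (D3) we may reorder the last two
steps: there is $x'\in x_{k-2}\,\s G_D$ with $x\in x'\,\s G_E$. The new path has
the same weight, so it is minimal. We have $x'D=xD=Y$ by (D3), and $x'\in P$ by
Lemma~\ref{lem:wings}(\ref{w:step}). Now apply the inductive hypothesis to
$x_0,\dots,x_{k-2},x'$.

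\emph{Case 2: some $\beta\in E$ cuts $D$.} Put $Z=zE$. The curve $z\beta$ lies in
the $Y$--wing of $z$, which is not $P$. By
Lemma~\ref{lem:wings}(\ref{w:disjoint}), every curve in $P$ intersects $z\beta$,
and therefore cuts $Z$. Hence $P$ is contained in a single $Z$--wing. Since
$E\not\subseteq D$, Lemma~\ref{lem:wings}(\ref{w:step}) gives $x\sim_Z z$. So $P$
lies in the $Z$--wing of $z$, which is disjoint from $A$ by induction.
\end{proof}

\subsection{$\omega$--stability}

\begin{proposition}\label{prop:conj}
Let $a\in A$, and suppose that $x,y\in a\,\s G_w$ both have height $|w|$. Then
some automorphism of $\N$ fixes $B$ pointwise and sends $x$ to $y$.
\end{proposition}

\begin{proof}
We use induction on the length $k$ of $w$, the case $k=0$ being trivial. Choose
minimal paths $(x_j)$ and $(y_j)$ of type $w$ from $a$ to $x$ and to $y$. An
automorphism fixing $B$ sends minimal paths to minimal paths of the same type,
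so by induction we may assume that $x_{k-1}=y_{k-1}=z$. Then
$x,y\in z\,\s G_{D_k}$, and their $zD_k$--wings are disjoint from $A$ by
Lemma~\ref{lem:sep}. Lemma~\ref{lem:exchange} provides the automorphism.
\end{proof}

\begin{corollary}\label{cor:stable}
The theories of $\M$ and of $\C(\Sigma)$ are $\omega$--stable.
\end{corollary}

\begin{proof}
As $\N$ is $\aleph_1$--saturated, it suffices to count the $1$--types over a
closed set $B$ which are realized in $\N$. By Proposition~\ref{prop:conj}, the
type of a frame $x$ is determined by the pair $(a,w)$ given by a minimal path to
$x$. The type of a curve $x\alpha$ is then determined by $(a,w,\alpha)$. There
are countably many such data. Finally, $\C(\Sigma)$ is a reduct of one sort of
$\M$.
\end{proof}

\section{Quantifier elimination}\label{sec:qe}

\begin{proposition}\label{prop:elem}
Every closed set $B$ is an elementary substructure of $\N$.
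\end{proposition}

\begin{proof}
By the Tarski--Vaught test, we must show that each nonempty $B$--definable set
$X$ of curves or of frames meets $B$. A nonempty set of curves has nonempty
preimage under some map $x\mapsto x\alpha$, so we may assume that $X$ consists of
frames. Since $B=A\cup A\C$, the set $X$ is definable over a finite
$A_0\subseteq A$.

Choose $x\in X$ of least height, and suppose that $x\notin A$. Let the last step
of a minimal path to $x$ go from $z$ to $x\in z\,\s G_D$. The frames in $zG_D$
have height $\rho(z)<\rho(x)$, so they lie in the complement of $X$. Applying
Lemma~\ref{lem:disp}(\ref{d:many}) to this complement, we find
$y\in z\,\s G_D\setminus X$ whose $zD$--wing misses $A_0$. The $zD$--wing of $x$
also misses $A_0$, by Lemma~\ref{lem:sep}. Lemma~\ref{lem:exchange} now gives an
automorphism which fixes $A_0$ and sends $x\in X$ to $y\notin X$. This is
impossible.
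\end{proof}

The rest of the argument is formal. It uses maximal existential types, a
standard device in the study of existentially closed structures.

\begin{proof}[Proof of Theorem~\ref{thm:qe}]
By Lemma~\ref{lem:interp}, it suffices to prove the assertion for $\M$. So let
$\bar a$ and $\bar b$ be finite tuples in $\N$ with the same existential type. We
must show that they have the same type.

Let $\psi(\bar u,v)$ be an existential formula such that $\psi(\bar a,v)$ has a
solution. We claim that there are $c$ and $d$ such that $\psi(\bar a,c)$ holds,
and $\bar ac$ and $\bar bd$ have the same existential type. By Zorn's lemma,
choose a maximal set $p(\bar u,v)$ of existential formulae such that $\psi\in p$
and $p(\bar a,v)$ is finitely satisfiable. The satisfiability of finitely many
existential formulae is an existential condition on $\bar u$, so $p$ is also
maximal among the sets for which $p(\bar b,v)$ is finitely satisfiable. Let $c$
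realize $p(\bar a,v)$ and let $d$ realize $p(\bar b,v)$. By maximality, both
$\bar ac$ and $\bar bd$ have existential type exactly $p$.

Apply the claim countably many times, so that each existential formula with
parameters among the elements already chosen on the first side is eventually
considered. This extends $\bar a$ and $\bar b$ to sequences $(a_n)$ and $(b_n)$
with the same existential type, where $B=\{a_n\}$ is closed. The set
$B'=\{b_n\}$ is closed as well: a satisfiable existential formula over $B'$
corresponds to a satisfiable one over $B$, and if $a_n$ solves the latter then
$b_n$ solves the former. The map $a_n\mapsto b_n$ is an isomorphism $B\to B'$,
and both are elementary substructures by Proposition~\ref{prop:elem}. Hence
$\bar a$ and $\bar b$ have the same type.
\end{proof}

\section{Morley rank}\label{sec:rank}

\subsection{The upper bound}

\begin{proposition}\label{prop:upper}
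For every frame $a$ and word $w$, we have $\RM(a\,\s G_w)\leq|w|$. Consequently
$\RM(\s\C)\leq\omega^\xi$.
\end{proposition}

\begin{proof}
We use induction on $|w|$. If the inequality fails, then $a\,\s G_w$ contains
disjoint definable sets $X_1$ and $X_2$ of rank at least $|w|$. Choose a closed
set $B$ containing $a$ and the parameters of these sets. By induction, the
frames of height less than $|w|$ over $B$ form a countable union of definable
sets of rank less than $|w|$. By saturation, this union contains neither $X_1$
nor $X_2$. So each $X_j$ contains a frame of height exactly $|w|$. By
Proposition~\ref{prop:conj} these two frames have the same type over $B$, which
is a contradiction.

Taking $w=(\C)$ gives $\RM(\s G)\leq\omega^\xi$. The set $\s\C$ is the union of
the images of $\s G$ under finitely many maps $x\mapsto x\alpha$.
\end{proof}

\subsection{The lower bound}
Fix a curve $\gamma$, and for a frame $x$ put $r(x)=\RM(\gamma/x)$. This is an
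ordinal by Proposition~\ref{prop:upper}. We show that it increases when $x$
leaves a wing containing $\gamma$.

\begin{lemma}\label{lem:increase}
Let $Y=xD$, and suppose that the $Y$--wing $P$ of $x$ contains $\gamma$. If
$y\in x\,\s G_D\setminus P$, then $r(y)>r(x)$.
\end{lemma}

\begin{proof}
Let $X_y$ be a $y$--definable set of curves which contains $\gamma$ and has rank
$r(y)$. Write $X_u$ for the set defined by the same formula with parameter $u$.
By Lemma~\ref{lem:wings}(\ref{w:exist}), there is an $x$--definable set of curves
$U$ with $\gamma\in U\subseteq P$.

We claim that $X_y\cap U$ is $x$--definable. For $u\in x\,\s G_D\setminus P$,
Lemma~\ref{lem:exchange} gives an automorphism which sends $y$ to $u$ and fixes
$P$ pointwise. Hence
\begin{equation}\label{eq:trace}
X_u\cap U=X_y\cap U.
\end{equation}
By Lemma~\ref{lem:wings}(\ref{w:exist}), the set $x\,\s G_D\setminus P$ is a
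countable intersection of $x$--definable sets. By saturation, \eqref{eq:trace}
therefore holds for all $u$ in some $x$--definable set $V\ni y$. Thus
$X_y\cap U=\bigcup_{u\in V}(X_u\cap U)$, which proves the claim. It follows that
$\RM(X_y\cap U)\geq r(x)$.

By Lemma~\ref{lem:disp}(\ref{d:many}), infinitely many $Y$--wings $Q$ meet
$x\,\s G_D$ and do not contain $y$. For each of them, Lemma~\ref{lem:exchange}
gives an automorphism which fixes $y$ and sends $P$ to $Q$. It carries
$X_y\cap U$ into $X_y\cap Q$. So $X_y$ has infinitely many disjoint definable
subsets of rank at least $r(x)$.
\end{proof}

\begin{lemma}\label{lem:lower}
Under the hypotheses of Lemma~\ref{lem:increase}, we have
$r(y)\geq r(x)+\omega^{\xi(D)}$.
\end{lemma}

\begin{proof}
We use induction on $m=\xi(D)$. The case $m=0$ is Lemma~\ref{lem:increase}. Let
$m\geq1$, and put $P_0=P\cap x\,\s G_D$. We claim that for each $u\in P_0$ there
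is $u'\in P_0$ with $r(u')\geq r(u)+\omega^{m-1}$.

Choose a domain $E_0\subsetneq D$ of complexity $m-1$ and a curve $\beta\in E_0$
which cuts $D$. If $m=1$, take $E_0=\{\beta\}$ for a vertex $\beta$ of $\C(D)$.
If $m\geq2$, obtain $E_0$ by cutting $\Sigma_D$ along a vertex $\beta$ of $\C(D)$
which is nonseparating in $\Sigma_D$ or cuts off a pair of pants.

Let $\gamma_1,\dots,\gamma_l=\gamma$ be the curves on a path from $u$ to $\gamma$
in the wing $P$. By Lemma~\ref{lem:disp}(\ref{d:far}), there is $g\in G_D$ with
$d_Y(ug\beta,\gamma_j)>K$ for all $j$. Put $E=gE_0\subsetneq D$. By (P2), each
$\gamma_j$ intersects $ug\beta$, and so cuts $uE$. The same path therefore shows
that $u\sim_{uE}\gamma$. By Lemma~\ref{lem:disp}(\ref{d:many}), there is
$u'\in u\,\s G_E$ outside the $uE$--wing of $u$. The inductive hypothesis gives
$r(u')\geq r(u)+\omega^{m-1}$, and $u'\in P_0$ by (D2) and
Lemma~\ref{lem:wings}(\ref{w:step}). This proves the claim.

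Starting from $x$, we obtain for each $n$ a frame $u_n\in P_0$ with
$r(u_n)\geq r(x)+\omega^{m-1}\cdot n$. Lemma~\ref{lem:increase}, applied to $u_n$
and $y$, gives $r(y)>r(u_n)$. Hence $r(y)\geq r(x)+\omega^m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
The theory is $\omega$--stable by Corollary~\ref{cor:stable}. Take $D=\C$ and a
frame $x$ with $\gamma\in x\C$. By Lemma~\ref{lem:disp}(\ref{d:many}), some frame
$y$ lies outside the $xD$--wing of $x$. Lemma~\ref{lem:lower} and
Proposition~\ref{prop:upper} give
\[
\omega^\xi\leq r(y)\leq\RM(\s\C)\leq\omega^\xi.
\]
By Lemma~\ref{lem:interp}, the rank of $x=x$ in the language of graphs is also
$\omega^\xi$.
\end{proof}

\end{document}
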